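\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sg}{\sigma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The trilinear embedding theorem by summation by parts]
{The trilinear embedding theorem\\ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sg_1,\sg_2,\sg_3$ be locally finite Borel measures on $\R^n$, and let
$K$ be a nonnegative function on the dyadic cubes. For exponents
$1<p_i<\infty$ with $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\ge1$, Tanaka
characterized the inequality
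$$
\sum_{Q}K(Q)\prod_{i=1}^3\Big|\int_Qf_i\,d\sg_i\Big|
\le C\prod_{i=1}^3\|f_i\|_{L^{p_i}(\sg_i)}
$$
by Sawyer testing conditions and discrete Wolff potentials. We give a short
proof of his theorem that uses neither stopping cubes nor the bilinear
embedding theorems. Its tools are summation by parts, H\"older's inequality
and the dyadic maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Our aim is to give an elementary and self-contained proof of the trilinear
embedding theorem of Hitoshi Tanaka \cite{Ta2}. Throughout, $\cD$ is the
standard grid of half-open dyadic cubes in $\R^n$, and $K$ is a function from
$\cD$ to $[0,\infty)$. Measures are positive Borel measures on $\R^n$ that are
finite on cubes, as the testing conditions of \cite{Ta2} presuppose. We write
$p'=p/(p-1)$, and $1_E$ is the indicator of $E$. The symbol $\subset$ allows
equality. The inequality in question is
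\begin{equation}\label{tri}
\sum_{Q\in\cD}K(Q)\prod_{i=1}^3\Big|\int_Qf_i\,d\sg_i\Big|
\le c_1\prod_{i=1}^3\|f_i\|_{L^{p_i}(\sg_i)}.
\end{equation}

For $q>1$ and measures $\mu,\nu$, the discrete Wolff potential of Cascante,
Ortega and Verbitsky \cite{CaOrVe1} is
$$
\cW^q_{K,\mu}[\nu]:=\sum_{Q\in\cD}K(Q)\mu(Q)
\Big(\frac1{\mu(Q)}\sum_{Q'\subset Q}K(Q')\mu(Q')\nu(Q')\Big)^{q-1}1_Q,
$$
where the cubes with $\mu(Q)=0$ are left out. For comparison we recall the
result for two functions. It will not be used in our proof.

\begin{proposition}[\cite{NaTrVo,LaSaUr,Ta1}]\label{prp}
Let $1<p_1,p_2<\infty$. The best constant in
$$
\sum_{Q\in\cD}K(Q)\prod_{i=1}^2\Big|\int_Qf_i\,d\sg_i\Big|
\le c_1\prod_{i=1}^2\|f_i\|_{L^{p_i}(\sg_i)}
$$
is comparable to the least $c_2$ such that, for both orderings $(a,b)$ of
$(1,2)$ and all $R\in\cD$,
\begin{align*}
\Big\|\sum_{Q\subset R}K(Q)\sg_a(Q)1_Q\Big\|_{L^{p_b'}(\sg_b)}
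&\le c_2\,\sg_a(R)^{1/p_a}
&&\text{if }\tfrac1{p_1}+\tfrac1{p_2}\ge1,\\
\big\|\cW^{p_b'}_{K,\sg_b}[\sg_a]^{1/p_b'}\big\|_{L^r(\sg_a)}
&\le c_2
&&\text{if }\tfrac1r:=1-\tfrac1{p_1}-\tfrac1{p_2}>0.
\end{align*}
\end{proposition}

Conditions of the first kind originate with Sawyer \cite{Sa1,Sa2}. The first
case is due to Nazarov, Treil and Volberg \cite{NaTrVo} when $p_1=p_2=2$, and
to Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr} in general. Treil \cite{Tr}
and Hyt\"onen \cite{Hy} later found shorter arguments, both based on stopping
cubes. In the second case, necessity goes back to \cite{CaOrVe1,CaOrVe2}, and
Tanaka \cite{Ta1} proved sufficiency by Hyt\"onen's method.

The trilinear conditions involve a localized kernel. For $R\in\cD$ and a
measure $\mu$, let $K(R,\mu)$ be the function on $\cD$ whose value at $Q$ is
$K(Q)\mu(Q)$ if $Q\subset R$, and $0$ otherwise.

\begin{theorem}[{\cite[Theorem 1.3]{Ta2}}]\label{thm}
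Suppose that $1<p_1,p_2,p_3<\infty$ and
$\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\ge1$. For any $K$ and any measures
$\sg_1,\sg_2,\sg_3$, each of the two conditions below implies the other.
\begin{enumerate}
\item[{\rm(a)}] There is $c_1<\infty$ such that \eqref{tri} holds for all
$f_i\in L^{p_i}(\sg_i)$.
\item[{\rm(b)}] There is $c_2<\infty$ with the following property for every
permutation $(a,b,c)$ of $(1,2,3)$ and every $R\in\cD$. If
$\frac1{p_a}+\frac1{p_b}\ge1$, then
\begin{equation}\label{saw}
\Big\|\sum_{Q\subset R}K(Q)\sg_a(Q)\sg_c(Q)1_Q\Big\|_{L^{p_b'}(\sg_b)}
\le c_2\,\sg_a(R)^{1/p_a}\sg_c(R)^{1/p_c}.
\end{equation}
If $\frac1r:=1-\frac1{p_a}-\frac1{p_b}>0$, then
\begin{equation}\label{wol}
\big\|\cW^{p_b'}_{K(R,\sg_c),\sg_b}[\sg_a]^{1/p_b'}\big\|_{L^r(\sg_a)}
\le c_2\,\sg_c(R)^{1/p_c}.
\end{equation}
\end{enumerate}
The best constants $c_1$ and $c_2$ are comparable, with factors that depend
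only on $p_1,p_2,p_3$.
\end{theorem}

In \cite{Ta2} the inequalities in (b) are listed in pairs. The second member
of each pair is the first one for the permutation $(b,a,c)$, so the statement
is the same.

Tanaka's proof builds three families of principal cubes and sorts the sum by
a parallel corona decomposition. On each corona it replaces two of the
functions by modified ones and applies Proposition \ref{prp}, which has a
stopping argument of its own behind it. H\"anninen, Hyt\"onen and Li
\cite{HaHyLi} extended the theorem to all exponents in $(1,\infty)$, and
Tanaka \cite{Ta3} extended it to any number of functions. These proofs also
rest on principal cubes, and the recent bilinear theorem of Gon\c calves and
Lorist \cite{GoLo} on filtered spaces uses their stopping time analogue.

In the proof below no cubes are selected and no function is decomposed. We
majorize the averages of each $f_i$ by their running maxima and sum by parts.
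The product rule for differences gives three terms. In each term we remove one
function by Lemma \ref{key}, which is a pointwise bound followed by H\"older's
inequality. A second use of the product rule leaves six terms, one for each
permutation, and each is controlled by the condition in (b) for that
permutation.

\begin{remark}\label{credit}
The closest earlier argument that we know is that of H\"anninen and Verbitsky
\cite{HaVe}. They rewrite the bilinear inequality in terms of the increments
of running maxima, and so reduce it, for $\frac1{p_1}+\frac1{p_2}<1$, to two
inequalities for maximal operators \cite[Proposition 2.3]{HaVe}. We start from
the same substitution. What we add is the repeated use of the product rule and
Lemma \ref{key}, which leads directly to the testing conditions. Two further
ingredients are due to Cascante, Ortega and Verbitsky \cite{CaOrVe1,CaOrVe2}
(see also \cite{Ta1}): the test function $(Mh)^{1/q}$ in the proof of
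necessity, and Lemma \ref{wolff}. We include the proofs of both steps.
\end{remark}

Apart from H\"older's inequality and $L^p$ duality, the only result we quote
is Doob's inequality
\begin{equation}\label{doob}
\|M_\mu f\|_{L^p(\mu)}\le p'\|f\|_{L^p(\mu)},\qquad1<p<\infty,
\end{equation}
where $M_\mu f:=\sup_Q\frac{1_Q}{\mu(Q)}\int_Q|f|\,d\mu$, the supremum being
over $Q\in\cD$ with $\mu(Q)>0$.

\section{Proof of Theorem \ref{thm}}\label{sec2}

The left sides of \eqref{tri}--\eqref{wol} increase with $K$. By monotone
convergence we may therefore assume that $K$ has finite support. We may also
take all functions to be nonnegative. Put
$$
\lambda(Q):=K(Q)\prod_{i=1}^3\sg_i(Q),\qquad
\Lambda(R):=\sum_{Q\subset R}\lambda(Q).
$$
From now on all sums run over the finite family
$\cQ:=\{Q\in\cD:\lambda(Q)>0\}$. We often omit the summation variable, so that
$\sum\lambda u$ means $\sum_{Q\in\cQ}\lambda(Q)u(Q)$. With
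$\av{f}^i_Q:=\sg_i(Q)^{-1}\int_Qf\,d\sg_i$, the left side of \eqref{tri} is
$$
S:=\sum_Q\lambda(Q)\av{f_1}^1_Q\av{f_2}^2_Q\av{f_3}^3_Q.
$$

Given a permutation $(a,b,c)$, we write $q:=p_b'$,
$\rho(Q):=\Lambda(Q)/\sg_b(Q)$ and
$$
\phi_R:=\sum_{Q\subset R}\frac{\lambda(Q)}{\sg_b(Q)}1_Q,\qquad
W_R:=\sum_{Q\subset R}\frac{\lambda(Q)}{\sg_a(Q)}\rho(Q)^{q-1}1_Q.
$$
Both functions vanish off $R$ and increase with $R$, and
$\int\phi_R\,d\sg_b=\Lambda(R)$. Conditions \eqref{saw} and \eqref{wol} now
read
\begin{align}
\|\phi_R\|_{L^q(\sg_b)}&\le c_2\,\sg_a(R)^{1/p_a}\sg_c(R)^{1/p_c}
&&\text{if }q\ge p_a,\label{T1}\\
\|W_R\|_{L^{r/q}(\sg_a)}&\le c_2^q\,\sg_c(R)^{q/p_c}
&&\text{if }q<p_a.\label{T2}
\end{align}
In the second case $r/q$ and $p_a/q$ are conjugate exponents.

\subsection*{(a) implies (b)}
Fix $(a,b,c)$ and $R\in\cD$, and let
$$
Tf:=\sum_{Q\subset R}\frac{\lambda(Q)}{\sg_b(Q)}\av{f}^a_Q1_Q,\qquad
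N:=c_1\sg_c(R)^{1/p_c}.
$$
Taking $f_c=1_R$ in \eqref{tri} and using duality, we get
$\|Tf\|_{L^q(\sg_b)}\le N\|f\|_{L^{p_a}(\sg_a)}$. The choice $f=1_R$ gives
\eqref{T1} with $c_2=c_1$.

Suppose that $q<p_a$. Take $h\ge0$ with $\|h\|_{L^{p_a/q}(\sg_a)}\le1$, and
set $f:=(M_{\sg_a}h)^{1/q}$ and $g:=(M_{\sg_b}Tf)^{q-1}$. Let $Q\in\cQ$,
$Q\subset R$, and put $t:=(\av{h}^a_Q)^{1/q}$. Then $f\ge t$ on $Q$. Hence
$Tf\ge t\phi_Q$, and so $g\ge(t\rho(Q))^{q-1}$ on $Q$. Thus
$\rho(Q)^{q-1}\av{h}^a_Q\le\av{f}^a_Q\av{g}^b_Q$. We multiply by $\lambda(Q)$
and sum, and then apply H\"older's inequality and \eqref{doob}:
$$
\int W_Rh\,d\sg_a\le\int(Tf)\,g\,d\sg_b
\le p_b^{q-1}\|Tf\|_{L^q(\sg_b)}^q
\le p_b^{q-1}N^q\|M_{\sg_a}h\|_{L^{p_a/q}(\sg_a)}.
$$
The last norm is at most $r/q$, again by \eqref{doob}. By duality, \eqref{T2}
holds with $c_2^q=(r/q)p_b^{q-1}c_1^q$.

\subsection*{Differences}
Call $u:\cQ\to[0,\infty)$ \emph{monotone} if $u(Q)\ge u(R)$ whenever
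$Q\subset R$. For such $u$ put
$$
\Delta u(Q):=u(Q)-u(\widehat Q)\ge0,
$$
where $\widehat Q$ is the smallest cube of $\cQ$ strictly containing $Q$, and
$u(\widehat Q):=0$ if there is none. Put also $u^*:=\max_{Q\in\cQ}u(Q)1_Q$,
and note that $(u^t)^*=(u^*)^t$ for $t>0$. The cubes that contain a given
point form a chain, so telescoping gives
\begin{equation}\label{tel}
u(Q)=\sum_{R\supset Q}\Delta u(R),\qquad u^*=\sum_Q\Delta u(Q)1_Q.
\end{equation}
The first identity yields the summation by parts formula
\begin{equation}\label{parts}
\sum\lambda u=\sum\Lambda\,\Delta u.
\end{equation}
Products and positive powers of monotone functions are monotone, and
\begin{equation}\label{rules}
\Delta(uv)\le v\,\Delta u+u\,\Delta v,\qquad
\Delta(u^t)\le t\,u^{t-1}\Delta u\quad(t\ge1).
\end{equation}
Indeed, $\Delta(uv)=v\,\Delta u+u\,\Delta v-\Delta u\,\Delta v$, and
$x^t-y^t\le tx^{t-1}(x-y)$ for $x\ge y\ge0$.

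\begin{lemma}\label{key}
Let $u,v$ be monotone, let $\mu$ be a measure and let $1<s<\infty$. For
$Q\in\cQ$ let $\psi_Q\ge0$ be a Borel function vanishing off $Q$, with
$\psi_Q\le\psi_R$ whenever $Q\subset R$. Then
$$
\sum_Qv(Q)\,\Delta u(Q)\int\psi_Q\,d\mu
\le\|u^*\|_{L^{s'}(\mu)}
\Big(\sum_Q\Delta(v^s)(Q)\int\psi_Q^s\,d\mu\Big)^{1/s}.
$$
\end{lemma}

\begin{proof}
Let $G:=\big(\sum_R\Delta(v^s)(R)\psi_R^s\big)^{1/s}$. By \eqref{tel},
$$
v(Q)^s\psi_Q^s=\sum_{R\supset Q}\Delta(v^s)(R)\,\psi_Q^s\le G^s1_Q.
$$
So the left side of the claim is at most
$\sum_Q\Delta u(Q)\int_QG\,d\mu=\int u^*G\,d\mu$, and H\"older's inequality
finishes the proof.
\end{proof}

The potentials enter through the following form of Wolff's inequality.

\begin{lemma}[{\cite[Proposition 2.2]{CaOrVe1}}]\label{wolff}
For $R\in\cQ$ we have $\int\phi_R^q\,d\sg_b\le C_q\int W_R\,d\sg_a$, where
$C_q$ depends only on $q$.
\end{lemma}

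\begin{proof}
Only subcubes of $R$ matter, so we discard the other cubes of $\cQ$. Then
$E:=\int W_R\,d\sg_a=\sum\lambda\rho^{q-1}$.

Let $q\le2$. Telescoping $\phi_Q(x)^q$ along the chain of cubes $Q\ni x$ gives
$\phi_R^q\le q\sum_Q\frac{\lambda(Q)}{\sg_b(Q)}\phi_Q^{q-1}$. Since
$\av{\phi_Q^{q-1}}^b_Q\le\rho(Q)^{q-1}$ by H\"older's inequality, integration
gives $\int\phi_R^q\,d\sg_b\le qE$.

Let $q>2$. The function $w(Q):=\sum_{P\supset Q}\lambda(P)/\sg_b(P)$ is
monotone, with $\Delta w=\lambda/\sg_b$ and $w^*=\phi_R$. Put
$X:=\sum\lambda w^{q-1}<\infty$. By \eqref{tel} and \eqref{rules},
$\int\phi_R^q\,d\sg_b=\sum\sg_b\,\Delta(w^q)\le qX$. By \eqref{parts},
\eqref{rules} and H\"older's inequality,
$$
X=\sum\Lambda\,\Delta(w^{q-1})\le(q-1)\sum\lambda\rho\,w^{q-2}
\le(q-1)E^{\frac1{q-1}}X^{\frac{q-2}{q-1}}.
$$
Hence $X\le(q-1)^{q-1}E$.
\end{proof}

\subsection*{(b) implies (a)}
By homogeneity we may assume that $\|f_i\|_{L^{p_i}(\sg_i)}=1/p_i'$. The
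running maxima
$$
u_i(Q):=\max\{\av{f_i}^i_R:\ R\in\cQ,\ R\supset Q\}
$$
are monotone, and $u_i^*\le M_{\sg_i}f_i$. So, by \eqref{doob},
\begin{equation}\label{u1}
u_i(Q)\,\sg_i(Q)^{1/p_i}\le\|u_i^*\|_{L^{p_i}(\sg_i)}\le1.
\end{equation}
For $t\ge p_i$ it follows from \eqref{rules}, \eqref{u1} and \eqref{tel} that
\begin{equation}\label{u2}
\sum\sg_i^{t/p_i}\Delta(u_i^t)
\le\frac t{p_i}\sum\big(u_i\sg_i^{1/p_i}\big)^{t-p_i}\sg_i\,\Delta(u_i^{p_i})
\le\frac t{p_i}\int(u_i^*)^{p_i}\,d\sg_i\le\frac t{p_i}.
\end{equation}

Summation by parts and the product rule give
$$
S\le\sum\lambda\,u_1u_2u_3=\sum\Lambda\,\Delta(u_1u_2u_3)\le S_1+S_2+S_3,
\qquad S_b:=\sum\Lambda\,u_au_c\,\Delta u_b,
$$
where $a$ and $c$ are the two indices other than $b$. Recall that $q=p_b'$
and $\phi_Q$ depend only on $b$, and that $\Lambda(Q)=\int\phi_Q\,d\sg_b$. We
apply Lemma \ref{key} with $u=u_b$, $v=u_au_c$, $\psi_Q=\phi_Q$, $\mu=\sg_b$
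and $s=q$. Using \eqref{u1} and then the product rule once more, we obtain
\begin{equation}\label{Sb}
S_b^q\le\sum_Q\Delta(u_a^qu_c^q)(Q)\int\phi_Q^q\,d\sg_b\le J_{abc}+J_{cba},
\end{equation}
where
$$
J_{abc}:=\sum_Qu_c(Q)^q\,\Delta(u_a^q)(Q)\int\phi_Q^q\,d\sg_b.
$$
It is now enough to bound $J_{abc}$ by a multiple of $c_2^q$ for each
permutation $(a,b,c)$.

If $q\ge p_a$, then \eqref{T1}, \eqref{u1} and \eqref{u2} give
$$
J_{abc}\le c_2^q\sum\big(u_c\sg_c^{1/p_c}\big)^q\,\sg_a^{q/p_a}\Delta(u_a^q)
\le\frac q{p_a}\,c_2^q.
$$

If $q<p_a$, we use Lemma \ref{wolff} and then Lemma \ref{key} with $u=u_a^q$,
$v=u_c^q$, $\psi_Q=W_Q$, $\mu=\sg_a$ and $s=r/q$. Here $s'=p_a/q$, so
$\|u^*\|_{L^{s'}(\sg_a)}\le1$ by \eqref{u1}. Together with \eqref{T2} and
\eqref{u2}, this gives
\begin{align*}
J_{abc}&\le C_q\sum_Qu_c(Q)^q\,\Delta(u_a^q)(Q)\int W_Q\,d\sg_a\\
&\le C_q\Big(\sum_Q\Delta(u_c^r)(Q)\int W_Q^{r/q}\,d\sg_a\Big)^{q/r}\\
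&\le C_q\,c_2^q\Big(\sum\sg_c^{r/p_c}\Delta(u_c^r)\Big)^{q/r}
\le C_q\Big(\frac r{p_c}\Big)^{q/r}c_2^q.
\end{align*}
The last step needs $r\ge p_c$, which is precisely the hypothesis
$\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\ge1$.

Thus $S\le C(p_1,p_2,p_3)\,c_2$, and the proof of Theorem \ref{thm} is
complete. \qed

\begin{remark}\label{bil}
The sufficiency part of Proposition \ref{prp} follows from the same
computation with the index $c$ deleted. In that case \eqref{Sb} reads
$S_b^q\le\sum_Q\Delta(u_a^q)(Q)\int\phi_Q^q\,d\sg_b$. If $q\ge p_a$, this is
at most $(q/p_a)c_2^q$ by \eqref{u2}. If $q<p_a$, it is at most
$$
C_q\int(u_a^*)^q\,\cW^q_{K,\sg_b}[\sg_a]\,d\sg_a\le C_q\,c_2^q
$$
by Lemma \ref{wolff}, \eqref{tel} and H\"older's inequality. For $p_1=p$ and
$p_2=p'$ the resulting bound is $c_1\le2pp'c_2$.
\end{remark}

\end{document}
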